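\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\Fq}{{\mathbb F}_q}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Optimal Storage for Restricted Conference Key Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dealer gives correlated pieces to a set of users. Later, up to $\tau$
distinct conferences of $g$ users each generate a key by public
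discussion, and every key must be perfectly concealed from any $b$
users outside its conference. Beimel and Chor introduced this problem
in 1993 and left a gap between the upper and lower bounds on the size
of a piece. We show that the least size, in units of the key length, is
$\Theta\big((1+b/g)\,\tau^{(g-2)/(g-1)}\big)$, with absolute constants,
until $\tau$ reaches the point at which noninteractive schemes become
optimal. The upper bound comes from a new scheme whose storage is
sublinear in $\tau$. For a single conference we show that the least
size lies between $2b/g$ and $2b/g+2$. This doubles the known lower
bound for large $b/g$ and shows that the Beimel--Chor scheme is
asymptotically optimal.
\end{abstract}

\section{Introduction}\label{s_int}

We study the following key distribution problem. A trusted dealer gives
a private piece to each of $n$ users and then leaves. Afterwards,
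groups of $g$ users, called conferences, form in an order that the
dealer could not foresee. The members of a conference talk over a
public channel and agree on a key. A coalition of $b$ outsiders, who
pool their pieces and hear all the discussion, must learn nothing about
this key. The system has to support at most $\tau$ conferences. The
question is: \emph{How much must each user store?} We denote the
answer, measured in key lengths, by $\sigma(g,b,\tau)$.

The problem arises when devices are loaded with key material before
deployment and must set up group keys without a server and without
computational assumptions. The number of possible groups is then very
large, while the number that ever meet may be small.

Without discussion the answer is classical. Blom \cite{Blo84} treated
$g=2$, and Blundo \emph{et al.} \cite{BDH98} showed that the least
storage is
\begin{align}\label{e_N}
N=\binom{b+g-1}{g-1}.
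\end{align}
Beimel and Chor \cite{BeiCho93,BeiCho96} proved that discussion does
not reduce (\ref{e_N}) if the number of conferences is unrestricted.
They then introduced $\tau$-restricted schemes and gave a scheme for
one conference with storage $2+2(b-1)/g$. Using a fresh copy of it for
each conference yields, for fixed $g$,
\begin{align}\label{e_old}
\sigma(g,b,\tau)=O\left(\min\{\tau b,\;b^{g-1}\}\right).
\end{align}
They also proved lower bounds, among them $\tau$ for $\tau\le N$, and
about $b/g$ for $\tau=1$. Two gaps remained. For one conference and
large $b$, the bounds differ by a factor of two. For many conferences
and $g\ge3$, the order of growth in $\tau$ was not determined.

In this paper we close both gaps. We show that for all $\tau\le N$,
\begin{align}\label{e_new}
\sigma(g,b,\tau)=\Theta\left(\Big(1+\frac bg\Big)\,
\tau^{\frac{g-2}{g-1}}\right),
\end{align}
where the implied constants do not depend on any parameter. Thus
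(\ref{e_old}) is not tight. For conferences of three users, for
instance, the storage grows as $b\sqrt\tau$. We also show that
\begin{align}\label{e_one}
\frac{2b}{g}<\sigma(g,b,1)\le\frac{2b}{g}+2 .
\end{align}
So for one conference it was the lower bound that had to move, and for
many conferences it was the upper bound.

The scheme behind (\ref{e_new}) lets each conference choose a member to
distribute the key with pairwise one-time pads. The choice avoids pairs
whose pads are nearly used up. Since the conferences are distinct, only
a few of them can be left without a suitable member, and these are
passed to a smaller reserve of pads. The lower bound in (\ref{e_one})
charges a key $g-1$ times to the total correlation of the members'
pieces. Doing so for every coalition size gives a renewal inequality
whose solution grows at rate $2/g$.

Interactive schemes for one conference first appeared in \cite{BDH98}.
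The scheme of Beimel and Chor was generalized in \cite{BMS98}, with a
gain when $b$ is small compared with $g$. Savings over $\tau$
independent copies were found for certain parameter values in
\cite{BDG99}. We know of no earlier scheme that improves the order in
(\ref{e_old}). Our proofs use several known ideas. Polynomial
predistribution and the distribution of a key by pairwise pads come
from \cite{Blo84,BDH98,BeiCho96}; see also \cite{NYB10}. The bound on a
secret key by a mutual information is due to \cite{Mau93,AhlCsi93}, and
its multiterminal form to \cite{CsiNar04,CsiNar08}. The lower bound in
(\ref{e_new}) uses only the two-party bound and the independence of
overlapping conferences' keys, as in \cite{BeiCho96}. We regard it as a
variant of the bounds given there, and include its short proof for
completeness. The count of passed conferences resembles the layered
induction used for balanced allocations \cite{ABK99}.

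Section \ref{s_form} gives the model and Section \ref{s_res} the
results. The schemes are constructed in Section \ref{s_ach} and the
lower bounds are proved in Section \ref{s_con}. Section \ref{s_dis}
lists what remains open.
\vspace{0.2cm}

{\it Notation.} The set of users is $\cM=\{1,\dots,n\}$. Throughout,
$g\ge2$, $b\ge1$, $n\ge g+b$, and
$$k=g-1 .$$
For random variables (rvs) $X_i$, $i\in\cM$, and $A\subseteq\cM$, we
write $X_A=(X_i,\,i\in A)$. All rvs take finitely many values. Mutual
information is written $I(\cdot\wedge\cdot)$, and logarithms are to the
base $2$.

\section{Problem formulation}\label{s_form}

The dealer draws rvs $X_1,\dots,X_n$ with a publicly known joint
distribution and gives the piece $X_i\in\cX_i$ to user $i$. User $i$
also has local randomness $W_i$. The rvs $W_1,\dots,W_n,X_\cM$ are
mutually independent. We put $Y_i=(X_i,W_i)$.

\begin{definition}\label{d_prot}
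A \emph{conference} is a $g$-element subset of $\cM$. A \emph{schedule}
is a sequence $T_1,\dots,T_t$ of distinct conferences with $t\le\tau$.
The conferences meet in this order. In the $r$th meeting the members of
$T_r$ speak in turn, for a bounded number of rounds, over an
authenticated public channel. A message of user $i$ is a function of
$Y_i$, of $T_1,\dots,T_r$, and of all earlier messages. We write $F_r$
for the transcript of the $r$th meeting and $\bF=(F_1,\dots,F_t)$.
\end{definition}

\begin{definition}\label{d_scheme}
A distribution of pieces and a protocol form a
\emph{$(g,b,\tau)$-scheme} with key alphabet $\cK$, $|\cK|\ge2$, if for
every schedule there are $\cK$-valued rvs $K_1,\dots,K_t$ such that,
for each $r$,
\begin{itemize}
\item[(i)] every $i\in T_r$ computes $K_r$ without error from $Y_i$,
$T_1,\dots,T_r$ and $F_1,\dots,F_r$, and
\item[(ii)] for every $D\subseteq\cM\setminus T_r$ with $|D|\le b$,
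$$H(K_r\mid Y_D,\bF)=\log|\cK| .$$
\end{itemize}
\end{definition}

The coalition $D$ may have members in the other conferences, in which
case it knows their keys.

\begin{definition}\label{d_stor}
The \emph{storage} of a scheme is $\max_i\log|\cX_i|/\log|\cK|$. The
infimum of the storage over all $(g,b,\tau)$-schemes, with arbitrary
key alphabets, is denoted by $\sigma(g,b,\tau)$.
\end{definition}

We suppress the dependence on $n$. Unless stated otherwise, the results
hold for every $n\ge g+b$.

\begin{remark*}
Definition \ref{d_prot} allows a meeting to depend on the past. The
scheme with $\tau$ independent copies already does so, through a global
counter that indicates which copy to use. Our lower bounds hold when
the entire past is available. Our schemes use less. Call a scheme
\emph{local} if each user needs only a record of the meetings that he
attended, and \emph{memoryless} if he needs no record at all. Every
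scheme below is local or memoryless.
\end{remark*}

\begin{example}\label{ex_1}
Let $g=3$ and suppose that the conferences $\{1,2,v\}$ meet for $\tau$
different users $v$. If each of them consumes key material shared by
users $1$ and $2$, then this pair needs an amount proportional to
$\tau$. If instead $v$ chooses the key and sends it to $1$ and $2$
under one-time pads, then no pair is used twice. Reuse cannot always be
avoided. If the conferences are all the sets $\{1,u,v\}$ with $u,v$ in
a set of $m$ users, then $\tau=\binom m2$ keys must pass through only
$m$ pairs, and some pair carries at least $\tau/m\approx\sqrt{\tau/2}$
of them. Theorem \ref{t_1} shows that this second schedule is the worst
one up to a constant factor. \qed
\end{example}

\section{Characterization of the optimal storage}\label{s_res}

For $g=2$, Blom's scheme has storage $b+1$ for every $\tau$, and this
is optimal already for $\tau=1$ (see Corollary \ref{c_1}). For $g\ge3$
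define
\begin{align}\label{e_Phi}
\Phi=\frac{b+k}{k}\;\tau^{1-1/k}.
\end{align}
Our main result is the following.

\begin{theorem}\label{t_1}
Let $g\ge3$. For $1\le\tau\le N$,
\begin{align}\label{e_t1}
\frac{\Phi}{4}\le\sigma(g,b,\tau)\le 50\,\Phi ,
\end{align}
and the upper bound is achieved by a local scheme.
\end{theorem}

For $\tau\ge N$ one has $\sigma(g,b,\tau)=N$ \cite{BDH98,BeiCho96}, so
the order of $\sigma$ is now known for all parameters. We have not
tried to optimize the constants in (\ref{e_t1}).

\begin{example}\label{ex_2}
Fix $g\ge3$ and let $\tau=b^{g-2}$. Both terms in (\ref{e_old}) are of
order $b^{g-1}$. By Theorem \ref{t_1} the optimal storage is of order
$b^{\,g-2+1/(g-1)}$. \qed
\end{example}

For few conferences we can find the leading constant. For $j\ge1$
define $U_j$ on the integers by $U_j(x)=0$ for $x<0$ and
\begin{align}\label{e_U}
U_j(x)=1+\frac1j\sum_{i=1}^{j}U_j(x-i),\qquad x\ge0 .
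\end{align}
This is the expected time for a random walk from $0$, with steps
uniform on $\{1,\dots,j\}$, to exceed $x$.

\begin{theorem}\label{t_2}
Let $g\ge2$.
\begin{itemize}
\item[(a)] If $0\le s\le b$ and $\tau\le\binom{g+s}{g}$, then
$$\sigma(g,b,\tau)\ge\frac{\tau k}{k+s}\,U_{k+s}(b-s).$$
\item[(b)] For every $\tau$ there is a memoryless scheme with storage
$2\tau(b+g)/g$.
\item[(c)] If $n=g+b$ and $b<g$, then $\sigma(g,b,1)\le g/(g-b)$.
\end{itemize}
\end{theorem}

Part (b) is essentially the bound of Beimel and Chor, whose copies have
the slightly smaller storage $2(b+g-1)/g$ each. Its only new feature is
that no counter is needed. To apply part (a) we use two properties of
$U_j$.

\begin{lemma}\label{l_U}
For all integers $x$, $U_j(x)\ge2(x+1)/(j+1)$. For $0\le x\le j$,
$U_j(x)=(1+1/j)^x$.
\end{lemma}
{\it Proof:} The function $2(x+1)/(j+1)$ is nonpositive for $x<0$ and
satisfies the recursion in (\ref{e_U}), so the first claim follows by
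induction. For $1\le x\le j$, subtracting (\ref{e_U}) at $x-1$ from
(\ref{e_U}) at $x$ gives $U_j(x)-U_j(x-1)=U_j(x-1)/j$. Since
$U_j(0)=1$, the second claim follows. \qed

\begin{corollary}\label{c_1}
For one conference,
\begin{align}\label{e_c1}
\frac{2(b+1)}{g}\le\sigma(g,b,1)\le\frac{2b}{g}+2 .
\end{align}
Moreover, if $b/g\to\infty$ and $(\log\tau)/g\to0$, then
$$\sigma(g,b,\tau)=(2+o(1))\,\frac{\tau b}{g}.$$
\end{corollary}
{\it Proof:} Both upper bounds follow from Theorem \ref{t_2}(b).
Theorem \ref{t_2}(a) and Lemma \ref{l_U} give
$$\sigma(g,b,\tau)\ge\frac{2\tau k\,(b-s+1)}{(k+s)(g+s)} .$$
For (\ref{e_c1}) take $s=0$. For the second claim take
$s=\lceil\log\tau\rceil$. Then $s/g\to0$, so eventually
$s\le\min\{g,b\}$ and $\binom{g+s}{g}\ge2^s\ge\tau$. \qed
\vspace{0.2cm}

The lower bound of Theorem \ref{t_2}(a) can also be tight when $b$ is
small.

\begin{corollary}\label{c_2}
If $n=g+b$ and $b<g$, then
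$$\Big(1+\frac1{g-1}\Big)^{b}\le\sigma(g,b,1)\le\frac g{g-b}.$$
In particular, $\sigma(g,1,1)=g/(g-1)$ for $n=g+1$, and
$\sigma(g,b,1)=1+(1+o(1))\,b/g$ for $n=g+b$ and $b/g\to0$.
\end{corollary}
{\it Proof:} Combine Theorem \ref{t_2}(a) for $s=0$, Lemma \ref{l_U}
and Theorem \ref{t_2}(c). \qed

\section{Proof of achievability}\label{s_ach}

We first describe a supply of pairwise pads and the way in which a
conference turns pads into a key. The proof of Theorem \ref{t_1} then
reduces to a rule for choosing pads.

A \emph{star} is a triple $(T,j,v)$, where $T$ is a conference,
$1\le j\le g$, and $v\in T$ is its \emph{center}. The star has $k$
\emph{pads} $(T,j,v,u)$, one for each $u\in T\setminus\{v\}$. The
ordered pair $(v,u)$ is the \emph{arc} of this pad. For integers
$z\ge1$ and $\delta\ge k$, a set $\cS$ of stars is
\emph{$(z,\delta)$-light} if
\begin{itemize}
\item[(L1)] $|\cS|\le z\delta$;
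\item[(L2)] every arc occurs in at most $z$ stars of $\cS$;
\item[(L3)] every user is the center of at most $z\delta/k$ stars of
$\cS$.
\end{itemize}

\begin{lemma}\label{l_bank}
Let $z\ge1$ and $\delta\ge k$. For every sufficiently large prime power
$q$ there are pieces, each consisting of $2z(b+\delta)$ symbols of
$\Fq$, and $\Fq$-valued rvs $Z(T,j,v,u)$ with the following properties.
\begin{itemize}
\item[(i)] $Z(T,j,v,u)$ is a function of the piece of $v$, and also a
function of the piece of $u$.
\item[(ii)] For every $(z,\delta)$-light set $\cS$ and every
$D\subseteq\cM$ with $|D|\le b$, the rvs $Z(T,j,v,u)$ of the pads of
$\cS$ with $v,u\notin D$ are jointly uniform and independent of the
pieces of $D$.
\end{itemize}
\end{lemma}

The proof is in the Appendix. We call such a collection of pieces a
\emph{$(z,\delta)$-bank}.

Suppose that the dealer sets up finitely many independent banks over a
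common field. Suppose also that a rule assigns to each conference $T$,
when it meets, a bank and $g$ stars $(T,j,v_j)$, $1\le j\le g$. The
assignment must depend only on the schedule so far. The conference then
proceeds as follows. For each $j$, user $v_j$ draws a fresh uniform
symbol $\kappa_j\in\Fq$ and broadcasts
\begin{align}\label{e_msg}
\kappa_j+Z(T,j,v_j,u),\qquad u\in T\setminus\{v_j\},
\end{align}
using the assigned bank. The key is $(\kappa_1,\dots,\kappa_g)$.

\begin{lemma}\label{l_key}
Assume that for every schedule the stars assigned to each
$(z,\delta)$-bank form a $(z,\delta)$-light set. Then the protocol
above is a $(g,b,\tau)$-scheme, and each $(z,\delta)$-bank contributes
$2z(b+\delta)/g$ to its storage.
\end{lemma}
{\it Proof:} Every member can remove his pads from (\ref{e_msg}), and
the key has $g$ symbols. It remains to check secrecy. Fix a schedule, a
conference $T_r$ and a coalition $D$ disjoint from it. A used pad whose
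arc meets $D$ is a function of $X_D$. By Lemma \ref{l_bank} and the
independence of the banks, the other used pads are jointly uniform and
independent of $X_D$. They include all pads of $T_r$, and no pad is
used twice. Hence the pads of $T_r$ are uniform and independent of
$X_D$, of the pads of the other conferences, and of all local
randomness. So the messages (\ref{e_msg}) of $T_r$ are independent of
the collection formed by $K_r$, $Y_D$ and the other transcripts.
Finally, $K_r$ consists of fresh symbols of users outside $D$, so it is
uniform and independent of $Y_D$ and the other transcripts. \qed
\vspace{0.2cm}

{\it Proof of Theorem \ref{t_2}(b):} Use a single $(\tau,g)$-bank. In
each conference, let the $j$th smallest member be the center of the
$j$th star. There are at most $\tau g$ stars, and each user is the
center of at most $\tau$ of them, so (L1)--(L3) hold. The rule does not
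refer to the past. Lemma \ref{l_key} gives the storage $2\tau(b+g)/g$.
\qed
\vspace{0.2cm}

{\it Proof of the upper bound in Theorem \ref{t_1}:} Here $k\ge2$. Put
$t_\ell=\tau4^{-\ell}$, and let $\lambda$ be the least integer
$\ell\ge0$ with $t_\ell<k^2$. Note that $t_\lambda\ge1$. For
$0\le\ell<\lambda$ let
\begin{align}\label{e_zw}
z_\ell=\left\lceil\frac{7\,t_\ell^{1-1/k}}{k}\right\rceil,\qquad
w_\ell=\left\lceil\frac{t_\ell^{1/k}}{7}\right\rceil ,
\end{align}
so that
\begin{align}\label{e_cap}
t_\ell\le k z_\ell w_\ell .
\end{align}
The dealer sets up a $(gz_\ell,kw_\ell)$-bank for each level
$\ell<\lambda$, and a $(\lfloor t_\lambda\rfloor,g)$-bank for level
$\lambda$.

The assignment rule is as follows. For each level $\ell<\lambda$, user
$v$ records the number $L_\ell(v)$ of conferences that he has
\emph{served} at that level, and the number $L_\ell(v,u)$ of those that
contained $u$. All counts start at zero. User $v\in T$ is
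\emph{available} for $T$ at level $\ell$ if
\begin{align}\label{e_av}
L_\ell(v)<z_\ell w_\ell\ \text{ and }\
L_\ell(v,u)<z_\ell\ \ \forall\,u\in T\setminus\{v\}.
\end{align}
When $T$ meets, its members announce the levels at which they are
available. The conference uses the lowest level with an available
member. The smallest such member serves it, and is the center of all
$g$ stars. If no member is available at any level, the conference uses
level $\lambda$, with each member as the center of one star. This rule
is local. The announcements are determined by the schedule, so they
reveal nothing about the keys.

Say that a conference \emph{reaches} level $\ell$ if it does not use a
lower level. We claim that, for every schedule,
\begin{align}\label{e_claim}
\text{at most $t_\ell$ conferences reach level $\ell$},\quad
0\le\ell\le\lambda .
\end{align}
This holds for $\ell=0$. Assume it for some $\ell<\lambda$, drop the
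subscript $\ell$, and let $L(v)$ and $L(v,u)$ denote the counts at the
end of the schedule. Then
\begin{align}\label{e_sums}
\sum_vL(v)\le t,\qquad\sum_{v,u}L(v,u)\le kt .
\end{align}
Put $\rho=t/z$. By (\ref{e_zw}),
\begin{align}\label{e_rho}
\rho\le k\,t^{1/k}/7\le kw .
\end{align}
Call a user \emph{busy} if $L(v)\ge z$ and \emph{saturated} if
$L(v)\ge zw$. Call an arc \emph{heavy} if $L(v,u)\ge z$. By
(\ref{e_sums}) and (\ref{e_rho}), the set $\cB$ of busy users has at
most $\rho$ elements, at most $\rho/w\le k$ users are saturated, and at
most $k\rho$ arcs are heavy.

Let $T$ reach level $\ell+1$. Every $v\in T$ violated (\ref{e_av}) when
$T$ met, and the counts never decrease. So either $v$ is saturated, or
$(v,u)$ is heavy for some $u\in T$. In both cases $v$ is busy. Thus
$T\subseteq\cB$, and $T$ contains either a saturated user or at least
$g$ heavy arcs, one leaving each member.

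At most $\rho^k/k!$ subsets of $\cB$ of size $g$ contain a given user,
and at most $\rho^{k-1}/(k-1)!$ contain a given arc. Since the
conferences of a schedule are distinct, the number that reach level
$\ell+1$ is at most
\begin{align*}
k\,\frac{\rho^k}{k!}+\frac{k\rho}{g}\cdot\frac{\rho^{k-1}}{(k-1)!}
\le2k\,\frac{\rho^k}{k!}\le\frac{2k\,e^{k-1}}{7^k}\,t ,
\end{align*}
where the last step uses (\ref{e_rho}) and $k!\ge k^ke^{1-k}$. The
factor $2ke^{k-1}7^{-k}$ decreases in $k$, and at $k=2$ it equals
$4e/49<1/4$. This proves (\ref{e_claim}).

Next we check the hypothesis of Lemma \ref{l_key}. At a level
$\ell<\lambda$ there are at most $gt_\ell\le(gz_\ell)(kw_\ell)$ stars,
by (\ref{e_claim}) and (\ref{e_cap}). By (\ref{e_av}), each arc occurs
in at most $gz_\ell$ of them, and each user is the center of at most
$gz_\ell w_\ell$ of them. These are (L1)--(L3) for a
$(gz_\ell,kw_\ell)$-bank. At most $\lfloor t_\lambda\rfloor$
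conferences use level $\lambda$, so its stars are light as in the proof
of Theorem \ref{t_2}(b). Hence we have a scheme, with storage
\begin{align}\label{e_stor}
\sum_{\ell<\lambda}2z_\ell(b+kw_\ell)
+\frac{2\lfloor t_\lambda\rfloor(b+g)}{g}.
\end{align}

It remains to bound (\ref{e_stor}). Since
$\tau\le\binom{b+k}{k}\le(e(b+k)/k)^k$, we have
$k\tau^{1/k}\le e(b+k)$, and therefore
$$b+kw_\ell\le(1+e/7)(b+k)\le1.4\,(b+k).$$
For $\ell<\lambda$ we have $t_\ell^{1-1/k}\ge t_\ell^{1/2}\ge k$, so
$$z_\ell\le\frac{8\,t_\ell^{1-1/k}}{k}
\le2^{-\ell}\,\frac{8\,\tau^{1-1/k}}{k}.$$
The sum in (\ref{e_stor}) is thus at most $44.8\,\Phi$. For the last
term, $t_\lambda\le\min\{\tau,k^2\}$ gives
$t_\lambda\le k^{2/k}\tau^{1-1/k}\le2.1\,\tau^{1-1/k}$. Also
$(b+g)/g\le(b+k)/k$. So the last term is at most $4.2\,\Phi$, and the
total is at most $49\,\Phi$. \qed
\vspace{0.2cm}

{\it Proof of Theorem \ref{t_2}(c):} When $n=g+b$, a conference $T$
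knows that the coalition lies in $D=\cM\setminus T$. It will
reconstruct the pieces of $D$ in public. This makes its members
omniscient in the sense of \cite{CsiNar04}, and tells $D$ nothing new.
The pieces are those of the minimum-bandwidth regenerating code of
\cite{RSK11}.

Fix distinct $\alpha_1,\dots,\alpha_n\in\Fq$. Let $\cV$ be the space of
symmetric polynomials $P(x,y)$ over $\Fq$ that have degree less than
$g$ in each variable and no monomial $x^iy^j$ with $\min\{i,j\}>b$. The
dealer draws $P$ uniformly from $\cV$ and sets $X_i=P(\alpha_i,y)$,
which has $g$ symbols. Each $i\in T$ broadcasts $P(\alpha_i,\alpha_d)$
for all $d\in D$. By symmetry and interpolation, the transcript and
$X_D$ determine each other.

Let $\cN\subseteq\cV$ be the subspace on which $X_D$ vanishes, and let
$\Pi(x)=\prod_{d\in D}(x-\alpha_d)$. Every $P\in\cN$ equals
$\Pi(x)\Pi(y)Q(x,y)$, where $Q$ is symmetric and has degree less than
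$g-b$ in each variable. No monomial of $Q$ is divisible by $xy$.
Otherwise, such a monomial $x^iy^j$ of largest degree would put
$x^{i+b}y^{j+b}$ in $P$. Hence
$$Q=c+f(x)+f(y),\qquad f(0)=0,\quad\deg f<g-b .$$
Conversely, every such $Q$ gives an element of $\cN$, so
$\dim\cN=g-b$. For $i\in T$ and $P\in\cN$, the piece
$\Pi(\alpha_i)\Pi(y)(c+f(\alpha_i)+f(y))$ vanishes only if $Q=0$. It
follows that $X_i$ and the transcript determine the dealer's
polynomial.

Let the key be the image of this polynomial under a fixed linear
projection of $\cV$ onto $\cN\cong\Fq^{\,g-b}$. Given $X_D$, the
polynomial is uniform on a coset of $\cN$, so the key is uniform. The
storage is $g/(g-b)$. \qed

\section{Proof of the converse}\label{s_con}

Fix a $(g,b,\tau)$-scheme. For disjoint sets of users $A_1,\dots,A_d$
with union $R$, and an rv $V$, write
\begin{align}
\Gamma(Y\mid V)&=\sum_{j=1}^dH(Y_{A_j}\mid V)-H(Y_R\mid V)\nonumber\\
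&=\sum_{j=2}^dI\big(Y_{A_j}\wedge Y_{A_1\cup\dots\cup A_{j-1}}\mid V\big)
\label{e_G}
\end{align}
for the total correlation of the blocks, and define $\Gamma(X\mid V)$
in the same way. Both lower bounds follow from the next lemma, which
extends the partition bound of \cite{CsiNar04} to several overlapping
conferences.

\begin{lemma}\label{l_con}
Let $E\subseteq\cM\setminus R$ satisfy $|E|+|R|-g\le b$. Let
$T_1,\dots,T_\tau$ be distinct conferences contained in $R$, and let
$T_r$ meet $\nu_r$ of the blocks $A_1,\dots,A_d$. Then
\begin{align}\label{e_con}
\sum_{r=1}^\tau(\nu_r-1)\log|\cK|\le\Gamma(X\mid X_E).
\end{align}
\end{lemma}
{\it Proof:} Run the schedule $T_1,\dots,T_\tau$. For each $r$, the set
$D=E\cup(R\setminus T_r)$ has at most $b$ users and is disjoint from
$T_r$. It contains a member of every other conference of the schedule,
so $(Y_D,\bF)$ determines $Y_E$ and all keys other than $K_r$. By
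Definition \ref{d_scheme}(ii), the keys $K_1,\dots,K_\tau$ are
therefore jointly uniform given $(Y_E,\bF)$.

If $T_r$ meets both $A_j$ and $A_1\cup\dots\cup A_{j-1}$, then, given
$\bF$, the key $K_r$ is a function of each of the two arguments of the
$j$th mutual information in (\ref{e_G}). With $V=(Y_E,\bF)$, that term
is thus at least $\log|\cK|$ times the number of such $r$. Each $r$ is
counted for $\nu_r-1$ values of $j$, so
\begin{align}\label{e_con1}
\sum_{r=1}^\tau(\nu_r-1)\log|\cK|\le\Gamma(Y\mid Y_E,\bF).
\end{align}

Now let $M$ be one message, sent by a user in $A_j$, and let $V$
consist of $Y_E$ and the earlier messages. Since $M$ is a function of
$(Y_{A_j},V)$, both $I(Y_{A_j}\wedge M\mid V)$ and
$I(Y_R\wedge M\mid V)$ equal $H(M\mid V)$. Hence
$$\Gamma(Y\mid V)-\Gamma(Y\mid V,M)
=\sum_{i\ne j}I(Y_{A_i}\wedge M\mid V)\ge0 .$$
Every message is sent by a user in $R$, so
$\Gamma(Y\mid Y_E,\bF)\le\Gamma(Y\mid Y_E)$. Finally,
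$\Gamma(Y\mid Y_E)=\Gamma(X\mid X_E)$, because the $W_i$ are
independent of each other and of the pieces. Together with
(\ref{e_con1}) this gives (\ref{e_con}). \qed
\vspace{0.2cm}

{\it Proof of the lower bound in Theorem \ref{t_1}:} Let $m$ be the
least integer with $\binom mk\ge\tau$. Since $\tau\le N$, we have
$k\le m\le b+k$. Since $\binom xk\ge(x/k)^k$ for integers $x\ge k$,
$$m\le\lceil k\tau^{1/k}\rceil\le2k\tau^{1/k}.$$
Let $J=\lfloor(b+k)/m\rfloor\ge1$, and choose disjoint sets
$Q_1,\dots,Q_J\subseteq\cM\setminus\{1\}$ of size $m$.

For $1\le i\le J$, apply Lemma \ref{l_con} with the blocks $\{1\}$ and
$Q_i$, with $E=Q_1\cup\dots\cup Q_{i-1}$, and with $\tau$ conferences
that consist of user $1$ and $k$ users of $Q_i$. This is allowed
because $|E|+|R|-g=im-k\le b$. We get
$$I\big(X_1\wedge X_{Q_i}\mid X_{Q_1\cup\dots\cup Q_{i-1}}\big)
\ge\tau\log|\cK| .$$
Summing over $i$ and using the chain rule,
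$$\frac{H(X_1)}{\log|\cK|}\ge J\tau\ge\frac{(b+k)\,\tau}{2m}
\ge\frac\Phi4 .$$
Since $H(X_1)\le\log|\cX_1|$, the bound follows. \qed
\vspace{0.2cm}

{\it Proof of Theorem \ref{t_2}(a):} For $1\le j\le g+b$, let $h_j$ be
the average of
$$H\big(X_{\pi(j)}\mid X_{\pi(1)},\dots,X_{\pi(j-1)}\big)/\log|\cK|$$
over all permutations $\pi$ of $\{1,\dots,g+b\}$. Then $h_j\ge0$, and
$h_1$ is at most the storage of the scheme.

Let $p=g+s$ and $0\le j\le b-s$. For a permutation $\pi$, put
$$E=\{\pi(1),\dots,\pi(j)\},\quad R=\{\pi(j+1),\dots,\pi(j+p)\}.$$
Then $|E|+|R|-g\le b$, and $R$ contains $\tau$ distinct conferences.
Apply Lemma \ref{l_con} with singleton blocks, so that every $\nu_r$
equals $g$, and average over $\pi$. In units of $\log|\cK|$, each term
$H(X_v\mid X_E)$ averages to $h_{j+1}$, and $H(X_R\mid X_E)$ averages
to $h_{j+1}+\dots+h_{j+p}$. Therefore
\begin{align}\label{e_ren}
h_{j+1}\ge\frac{\tau k}{p-1}+\frac1{p-1}\sum_{i=1}^{p-1}h_{j+1+i},
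\quad0\le j\le b-s .
\end{align}
We deduce that
$$h_{j+1}\ge\frac{\tau k}{p-1}\,U_{p-1}(b-s-j),\qquad0\le j<g+b .$$
For $j>b-s$ the right side is zero. For $j\le b-s$ the inequality
follows from (\ref{e_ren}) and (\ref{e_U}) by downward induction on
$j$. As $p-1=k+s$, the case $j=0$ is the claim. \qed

\section{Discussion: Constants and memory}\label{s_dis}

The two lower bounds come from different schedules. When $\log\tau$ is
small compared with $g$, an asymptotically worst schedule packs all
conferences into a set of about $g$ users, and the obstacle is the
total correlation of this set. When $g$ is fixed and $\tau$ is large,
the schedule in which all conferences share one user is worst up to a
constant factor. The obstacle is then the cut around that user.

Three questions remain open. First, we do not know the leading constant
in Theorem \ref{t_1} for fixed $g$ and large $\tau$. Second, the
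additive term in (\ref{e_c1}) is not determined in general. The scheme
of Theorem \ref{t_2}(c) relies on the conference knowing who the
outsiders are, so this term may depend on $n$. Third, the scheme of
Theorem \ref{t_1} requires users to remember their own meetings. For
memoryless schemes, Theorem \ref{t_2}(b) and Corollary \ref{c_1} give
the optimal storage asymptotically when $b/g\to\infty$ and
$\log\tau=o(g)$. We do not know whether such schemes can attain the
order $\Phi$ for all $\tau\le N$.

\section*{Appendix}

{\it Proof of Lemma \ref{l_bank}:} Fix distinct
$\alpha_1,\dots,\alpha_n\in\Fq$. The dealer draws $z$ independent
polynomials $P_1,\dots,P_z$, each uniform among the polynomials in
$x,y$ of degree less than $b+\delta$ in each variable. User $i$
receives $P_a(\alpha_i,y)$ and $P_a(x,\alpha_i)$ for $1\le a\le z$.
This is $2z(b+\delta)$ symbols. For a pad $\xi=(T,j,v,u)$ put
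\begin{align}\label{e_Z}
Z(\xi)=\sum_{a=1}^zc_{\xi,a}\,P_a(\alpha_v,\alpha_u),
\end{align}
with public coefficients $c_{\xi,a}\in\Fq$ to be chosen. Property (i)
holds for any coefficients.

Let $\cN_D$ be the space of tuples $(P_1,\dots,P_z)$ for which all
pieces of $D$ vanish. Given these pieces, the dealer's tuple is uniform
on a coset of $\cN_D$. So (ii) holds for a pair $(\cS,D)$ if the linear
forms (\ref{e_Z}) of the relevant pads are linearly independent on
$\cN_D$. We first find coefficients that work for one pair $(\cS,D)$,
and then coefficients that work for all pairs.

{\it Step 1: Splitting the pads.} Let $\cS$ be $(z,\delta)$-light. We
split its pads into $z$ classes such that, within each class,
\begin{itemize}
\item[(A1)] the arcs are distinct;
\item[(A2)] at most $\delta$ users occur as centers;
\item[(A3)] each center has at most $\delta$ pads.
\end{itemize}
Let $v$ be the center of $n_v\ge1$ stars, and put $z_v=\min\{z,n_v\}$.
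By (L2), each arc $(v,u)$ occurs at most $z_v$ times. By (L3) and
$k\le\delta$, user $v$ is the center of $kn_v\le z_v\delta$ pads. List
these pads so that equal arcs are adjacent, and deal them cyclically
into $z_v$ piles. Each pile gets at most $\delta$ pads, with distinct
arcs.

By (L1) there are at most $\sum_vn_v\le z\delta$ piles in all. List
them so that piles with the same center are adjacent, and deal them
cyclically into $z$ classes. Each class gets at most $\delta$ piles.
Their centers are distinct, since $z_v\le z$. This gives (A1)--(A3).

{\it Step 2: Coefficients for one pair.} Set $c_{\xi,a}=1$ if $\xi$ is
in class $a$, and $c_{\xi,a}=0$ otherwise. Consider a pad $\xi$ in
class $a$ with arc $(v,u)$, where $v,u\notin D$. Let
$\Pi(x)=\prod_{d\in D}(x-\alpha_d)$ and
$$P_a=\Pi(x)\,\Pi(y)\prod_{v'}(x-\alpha_{v'})\prod_{u'}(y-\alpha_{u'}).$$
Here $v'\ne v$ ranges over the centers of class $a$, and $u'\ne u$ over
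the users for which $(v,u')$ is an arc of class $a$. By (A2) and (A3),
$P_a$ has degree less than $b+\delta$ in each variable. Take all other
polynomials to be zero. The resulting tuple lies in $\cN_D$. On it
$Z(\xi)\ne0$, while by (A1) the form of every other pad of $\cS$
vanishes. Hence the forms of the pads of $\cS$ that avoid $D$ are
linearly independent on $\cN_D$.

{\it Step 3: Coefficients for all pairs.} For a pair $(\cS,D)$, write
the restrictions of these forms to $\cN_D$ as the rows of a matrix,
treating the $c_{\xi,a}$ as indeterminates. Its entries are linear in
them. By Step 2, some minor that uses all the rows is a nonzero
polynomial. Its degree is at most the total number of pads. Choose one
such minor for each pair $(\cS,D)$ that has a relevant pad, and
multiply them. The product is a nonzero polynomial over $\Fq$ whose
degree is bounded in terms of $n$ and $g$ alone. When $q$ exceeds this
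bound, the product is nonzero at some point with coordinates in $\Fq$.
Taking this point as the coefficients in (\ref{e_Z}) gives (ii) for all
$\cS$ and $D$. \qed

\end{document}
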